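\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\symm}{\mathfrak S}
\newcommand{\tT}{\widetilde T}
\newcommand{\ind}{{\sf Ind}}
\newcommand{\Star}{{\sf Star}}
\newcommand{\Mesh}{{\sf Mesh}}
\DeclareMathOperator{\Var}{Var}

\title{Aldous' spectral gap theorem in the Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
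\keywords{Hecke algebra, Markov chain, card shuffling, interchange process, spectral gap, octopus inequality, flags over finite fields}
\subjclass{05E10, 60J27, 20C08}

\begin{document}

\begin{abstract}
The interchange process on any weighted graph deforms to a Markov chain on the Type $A$ Iwahori--Hecke algebra $\HH_n(q)$. We prove that for every $q\geq 3$, every $n$ and all weights, the spectral gap of this chain on $n!$ states equals that of an explicit chain on $n$ states. The case $q=1$ of this statement is Aldous' spectral gap conjecture, proved by Caputo, Liggett and Richthammer. As a consequence, we obtain Aldous' theorem for complete flags over every finite field other than $\FF_2$, and for long-range asymmetric exclusion processes with any number of species. The octopus inequality behind the classical proof deforms only on partitions with at most two rows. We get around this by stopping the branching rule when a third row first appears.
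\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine the spectral gap of every random walk on the Hecke algebra $\HH_n(q)$ that is driven by transpositions, for all real $q\geq 3$. The rates of the $\binom n2$ transpositions are arbitrary. We show that the gap is always attained in the Specht module $S^{(n-1,1)}$, so that the whole deck relaxes at the same rate as a single card.

Random walks on $\HH_n(q)$ describe Metropolis algorithms for the Mallows measure \cite{DR}, particle systems with several species \cite{Buf}, and random walks on flags over a finite field \cite{DRS}. A few of them can be diagonalized. Axelrod-Freed, Brauner, Chiang, Commins and Lang \cite{AFBCCL} did this for $q$-random-to-random shuffling, and deduced from their formula that its second largest eigenvalue comes from $S^{(n-1,1)}$. Their work was extended to a commuting family in \cite{BCGS}. Such formulas depend on very special rates. For the symmetric group, by contrast, there is a theorem that locates the second eigenvalue for \emph{all} rates on transpositions. Our purpose is to prove its counterpart in $\HH_n(q)$.

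\subsubsection*{The interchange process in the symmetric group}
Fix $n\geq2$ and weights $c_{ij}\geq 0$ for $1\leq i<j\leq n$. The \emph{interchange process} swaps the cards in positions $i$ and $j$ at rate $c_{ij}$. Around 1992, Aldous conjectured that its spectral gap equals that of the random walk performed by one card. Caputo--Liggett--Richthammer \cite{CLR} proved this for all weights. Their proof removes one vertex at a time, as had been done for trees in \cite{HJ}. It rests on the \emph{octopus inequality}: for non-negative $x_1,\dots,x_m$ with sum $1$,
\begin{equation}\label{eq:classical}
\sum_{i\leq m}x_i\big(1-(i,m+1)\big)\ \geq\ \sum_{i<j\leq m}x_ix_j\big(1-(i,j)\big)
\end{equation}
in every unitary representation of $\symm_{m+1}$. The reduction to \eqref{eq:classical} was found independently by Dieker \cite{Die}, and other proofs of \eqref{eq:classical} appear in \cite{Ces,Zhu}. Analogues of Aldous' conjecture have since been studied for hypergraphs \cite{AKP}, wreath products \cite{LP} and exchange models \cite{CQS}.

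\subsubsection*{Deformation to the Hecke algebra}
The algebra $\HH_n(q)$ has generators $T_{s_1},\dots,T_{s_{n-1}}$, which satisfy the braid relations and $T_{s_i}^2=(q-1)T_{s_i}+q$. It has a basis $\{T_w: w\in\symm_n\}$. Throughout, $q\geq1$ is real and
\[
\theta:=q^{-1},\qquad \tT_w:=q^{-\ell(w)}T_w .
\]
As Diaconis--Ram observed \cite[Theorem 4.3]{DR}, multiplication by $\tT_{s_i}$ is a Metropolis step:
\[
\tT_w\,\tT_{s_i}=\begin{cases}\tT_{ws_i}&\ell(ws_i)>\ell(w),\\ \theta\,\tT_{ws_i}+(1-\theta)\,\tT_w&\ell(ws_i)<\ell(w).\end{cases}
\]
Hence each $\tT_w$ acts as a Markov kernel.

\begin{definition}
The \emph{$q$-interchange process} with weights $c_{ij}$ multiplies on the right by $\tT_{(i,j)}$ at rate $c_{ij}$. Its Laplacian is
\[
\LL:=\sum_{1\leq i<j\leq n}c_{ij}\big(1-\tT_{(i,j)}\big)\in\HH_n(q).
\]
Its \emph{spectral gap} is the second smallest eigenvalue of $\LL$ on $\HH_n(q)$, counted with multiplicity.
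\end{definition}

This chain is reversible for the Mallows measure, which gives $w$ mass proportional to $q^{\ell(w)}$. At $q=1$ it is the interchange process. For $q>1$, its gap was known for two kinds of weights.
\begin{itemize}
\item Weights supported on the pairs $(i,i+1)$ give biased card shuffling, whose two-species projection is the asymmetric simple exclusion process. See Koma--Nachtergaele \cite{KN}, Nachtergaele--Spitzer--Starr \cite{NSS} and Labb\'e--Lacoin \cite{LL}.
\item Certain geometric weights give sums of Jucys--Murphy elements, which can be diagonalized. Examples are the short systematic scan of Diaconis--Ram \cite{DR}, the random transvection walk of Diaconis--Ram--Simper \cite{DRS}, and the $k$-star shuffles of Arfaee--Wong \cite{AW}.
\end{itemize}

To treat general weights, set
\begin{equation}\label{eq:a}
a_{ij}:=c_{ij}+(1-\theta)\sum_{k>j}c_{ik}\qquad (i<j).
\end{equation}
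The \emph{one-particle chain} is the chain on $\{1,\dots,n\}$ which, for each $i<j$, jumps from $j$ to $i$ at rate $a_{ij}$ and from $i$ to $j$ at rate $\theta^{j-i}a_{ij}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $q\geq3$. For every $n\geq2$ and all weights $c_{ij}\geq0$, the following numbers are equal:
\begin{enumerate}
\item the spectral gap of the $q$-interchange process;
\item the smallest eigenvalue of $\LL$ on $S^{(n-1,1)}$;
\item the spectral gap of the one-particle chain.
\end{enumerate}
\end{theorem}

Two distinct complete flags differ by a transvection exactly when their relative position is a transposition. Theorem \ref{thm:main} therefore has the following geometric form.

\begin{cor}\label{cor:flags}
Let $q\neq2$ be a prime power. Consider the walk on complete flags $F_\bullet$ of $\FF_q^n$ which, at rate $c_{ij}$, moves to a uniformly chosen flag in relative position $(i,j)$. For any hyperplane $H$, the index $\min\{k:F_k\not\subseteq H\}$ evolves as the one-particle chain, and it has the same spectral gap as the whole walk.
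\end{cor}

We expect Theorem \ref{thm:main} to hold for all $q\geq1$, but we do not prove it for $1<q<3$. In that range we prove the following part of it.

\begin{theorem}\label{thm:allq}
Let $q\geq1$, and let $\lambda\neq(n)$ be a partition of $n$ that is a hook or has two rows. Then every eigenvalue of $\LL$ on $S^\lambda$ is at least the spectral gap of the one-particle chain.
\end{theorem}

\subsubsection*{Methods}
We borrow network reduction and the use of the branching rule from \cite{CLR,Die}. That argument alone does not suffice when $q>1$, because the natural deformation of \eqref{eq:classical} is false (Remark \ref{rem:false}). Our proof has four steps.
\begin{enumerate}
\item We write $\LL=\sum a_{ij}E_{ij}$, where each $E_{ij}$ acts as a single edge of the one-particle chain. The $E_{ij}$ are built from the summands of the $q$-random-to-bottom operator of \cite{AFBCCL}.
\item We prove an octopus inequality for the $E_{ij}$ on partitions with at most two rows (Theorem \ref{thm:octopus}).
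\item We prove a \emph{Third Row Lemma} (Lemma \ref{lem:third}). At the step of the branching rule that creates a third row, only a fraction $1-\theta$ of the left side of the octopus inequality is needed to dominate the right side. This is the only place where we use $q\geq3$.
\item We split a general Specht module according to the time at which the third row appears. Before that time we use (2). All edges that reach past that time are then handled at once by (3). The second term in \eqref{eq:a} supplies exactly the required fraction $1-\theta$ of their weight.
\end{enumerate}

Section \ref{sec:rep} collects the representation theory we need. Sections \ref{sec:edges}, \ref{sec:two} and \ref{sec:third} carry out steps (1), (2) and (3). In Section \ref{sec:main} we prove Theorems \ref{thm:main} and \ref{thm:allq}, and apply them to flags and particle systems.

\section{Representation theory of $\HH_n(q)$}\label{sec:rep}

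In this section we fix conventions and give an explicit model for induced modules. The standard facts that we quote can be found in \cite{GP,Mat}.

\subsection{Basics and conventions}
We abbreviate $\HH_n:=\HH_n(q)$, $t_i:=\tT_{s_i}$ and $\rho:=\sqrt\theta$. The quadratic relation becomes $(t_i-1)(t_i+\theta)=0$. For $i\leq j$, put
\[
b_{ij}:=t_it_{i+1}\cdots t_{j-1}\in\HH_j,
\]
so that $b_{ii}=1$. The braid relations give
\begin{equation}\label{eq:shift}
b_{ij}\,t_k=t_{k+1}\,b_{ij}\qquad\text{for } i\leq k\leq j-2 .
\end{equation}

Let $*$ be the conjugate-linear anti-automorphism with $T_w^*=T_{w^{-1}}$, and let $\tau$ extract the coefficient of the identity. Since $\tau(T_u^*T_w)=\delta_{u,w}\,q^{\ell(w)}$, the algebra $\HH_n$ is a finite-dimensional $C^*$-algebra. A \emph{module} will be a finite-dimensional left module, with an inner product for which the $t_i$ are self-adjoint. Every product of the $t_i$ then has norm at most $1$. For self-adjoint $X$ and $Y$, we write $X\leq Y$ \emph{on $V$} if $Y-X$ is positive semidefinite on $V$. This depends only on the irreducible constituents of $V$. If no module is named, the inequality holds on all modules.

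The irreducible modules are the Specht modules $S^\lambda$ for $\lambda\vdash n$. Write $\chi^\lambda$ for the character of $S^\lambda$, $f^\lambda$ for its dimension, and $p_\lambda$ for its central idempotent. We use two facts.
\begin{itemize}
\item \emph{Branching rule.} The restriction of $S^\lambda$ to $\HH_{n-1}$ is the direct sum of the $S^\mu$ with $\mu$ obtained by removing a box from $\lambda$. Induction to $\HH_{n+1}$ adds a box in the same way.
\item \emph{Hook formula for Schur elements.} We have
\begin{equation}\label{eq:schur}
\tau=\sum_{\lambda\vdash n}\frac{\chi^\lambda}{h_\lambda},\qquad
h_\lambda=q^{-\sum_i(i-1)\lambda_i}\prod_{u\in\lambda}[h(u)]_q,
\end{equation}
where $h(u)$ is the hook length of the box $u$ and $[k]_q=1+q+\dots+q^{k-1}$.
\end{itemize}
A module is \emph{two-row} if all of its constituents $S^\lambda$ have at most two rows. Restrictions of two-row modules are two-row.

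Since $\LL^*=\LL$, left and right multiplication by $\LL$ have the same spectrum. Moreover $\LL\geq0$, and $\LL$ vanishes on $S^{(n)}$, which occurs once in $\HH_n$. Thus the spectral gap is the smallest eigenvalue of $\LL$ on $\bigoplus_{\lambda\neq(n)}S^\lambda$.

\subsection{An explicit construction of induced modules}

\begin{lemma}\label{lem:ind}
Let $V$ be an $\HH_m$-module. Then $\ind(V):=\HH_{m+1}\otimes_{\HH_m}V$ is the space of tuples $v=(v(1),\dots,v(m+1))$ of vectors in $V$, with $\|v\|^2=\sum_k\|v(k)\|^2$ and
\begin{equation}\label{eq:action}
(t_lv)(k)=\begin{cases}
t_{l-1}v(k)&k<l,\\
(1-\theta)v(l)+\rho\,v(l+1)&k=l,\\
\rho\,v(l)&k=l+1,\\
t_lv(k)&k>l+1.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The elements $g_k:=\rho^{k-m-1}b_{k,m+1}$ for $1\leq k\leq m+1$ form a basis of $\HH_{m+1}$ as a right $\HH_m$-module. Identify $v$ with $\sum_kg_k\otimes v(k)$. We have $t_lg_k=g_kt_{l-1}$ for $k<l$ by \eqref{eq:shift}, and $t_lg_k=g_kt_l$ for $k>l+1$. Also $t_lg_{l+1}=\rho g_l$ and $t_lg_l=(1-\theta)g_l+\rho g_{l+1}$. This gives \eqref{eq:action}, and these operators are self-adjoint for the stated norm.
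\end{proof}

We will need to know how much of a vector is seen by its last coordinate.

\begin{lemma}\label{lem:weight}
Let $\mu=(\mu_1,\mu_2)\vdash m$ with $\mu_2\geq1$, and let $\lambda=(\mu_1,\mu_2,1)$. If $v$ lies in the summand $S^\lambda$ of $\ind(S^\mu)$, then for every $X\geq0$ in $\HH_m$,
\[
\langle Xp_\mu v,v\rangle\leq(1+\theta+\theta^2)\,\langle Xv(m+1),v(m+1)\rangle .
\]
\end{lemma}

\begin{proof}
Let $\iota:S^\mu\to\ind(S^\mu)$ be the inclusion of the last coordinate. It is an $\HH_m$-linear isometry, so $\iota^*p_\lambda\iota$ is a scalar $N$ by Schur's lemma.

Let $\epsilon:\HH_{m+1}\to\HH_m$ delete all $T_w$ with $w\notin\symm_m$. This is an $\HH_m$-bimodule map that preserves $\tau$, and $\iota^*y\,\iota$ is the action of $\epsilon(y)$ for every $y\in\HH_{m+1}$. Applying \eqref{eq:schur} in $\HH_{m+1}$ and in $\HH_m$ gives
\[
\frac{f^\mu}{h_\lambda}=\tau(p_\mu p_\lambda)=\tau\big(p_\mu\,\epsilon(p_\lambda)\big)=\frac{Nf^\mu}{h_\mu}.
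\]
Only the hooks in the first column differ between $\mu$ and $\lambda$. Since $q[k]_q/[k+1]_q=1-1/[k+1]_q$ increases with $k$,
\[
N=\frac{q\,[\mu_1+1]_q}{[\mu_1+2]_q}\cdot\frac{q\,[\mu_2]_q}{[\mu_2+1]_q}\geq\frac{q^2}{[3]_q}=\frac1{1+\theta+\theta^2}.
\]
Now $J:=N^{-1/2}p_\lambda\iota$ is an $\HH_m$-linear isometry from $S^\mu$ onto $p_\mu S^\lambda$, and $v(m+1)=\iota^*v=N^{1/2}J^*v$. Hence $\langle Xv(m+1),v(m+1)\rangle=N\langle Xp_\mu v,v\rangle$.
\end{proof}

\section{Edge operators and the one-particle chain}\label{sec:edges}

The goal of this section is to express $\LL$ through operators that behave like the edges of an electrical network.

\subsection{Edge operators}

\begin{definition}
For $i<j$, the \emph{edge operator} is
\[
E_{ij}:=b_{i,j-1}\,(1-t_{j-1})\,b_{i,j-1}^*\in\HH_j .
\]
A \emph{network} in $\HH_n$ is a sum $K=\sum_{i<j\leq n}k_{ij}E_{ij}$ with all $k_{ij}\geq0$. For $x\in\R_{\geq0}^m$, define the networks
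\[
\Star(x):=\sum_{i\leq m}x_iE_{i,m+1}\in\HH_{m+1},\qquad
\Mesh(x):=\frac1{x_1+\dots+x_m}\sum_{i<j\leq m}\theta^{m+1-j}x_ix_jE_{ij}\in\HH_m,
\]
with $\Mesh(0):=0$.
\end{definition}

Note that $E_{ij}\geq0$, and that $\Star$ and $\Mesh$ are continuous and homogeneous of degree one in $x$. When $q=1$ we have $E_{ij}=1-(i,j)$, and \eqref{eq:classical} reads $\Star(x)\geq\Mesh(x)$.

\begin{lemma}\label{lem:expand}
We have $1-\tT_{(i,j)}=E_{ij}+(1-\theta)\sum_{i<k<j}E_{ik}$. Consequently $\LL=\sum_{i<j}a_{ij}E_{ij}$.
\end{lemma}

\begin{proof}
The word $s_i\cdots s_{j-1}\cdots s_i$ is reduced, so $\tT_{(i,j)}=b_{i,j-1}t_{j-1}b_{i,j-1}^*=b_{i,j-1}b_{i,j-1}^*-E_{ij}$. Since $1-t_{k-1}^2=(1-\theta)(1-t_{k-1})$, we have
\[
b_{i,k-1}b_{i,k-1}^*-b_{ik}b_{ik}^*=(1-\theta)E_{ik}.
\]
Sum this over $i<k<j$.
\end{proof}

\subsection{The one-particle module}\label{sec:one}
Let $M_n:=\ind(S^{(n-1)})\cong S^{(n)}\oplus S^{(n-1,1)}$. By Lemma \ref{lem:ind}, this is $\CC^n$ with $1-t_i$ acting as the matrix $\alpha_i\alpha_i^{\top}$, where $\alpha_i:=\rho e_i-e_{i+1}$. Moreover $b_{i,j-1}\alpha_{j-1}=\rho^{j-i}e_i-e_j$. Hence, for $v=\sum_k\rho^ky_ke_k$,
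\begin{equation}\label{eq:edge}
\|v\|^2=\sum_k\theta^k|y_k|^2,\qquad\langle E_{ij}v,v\rangle=\theta^j|y_i-y_j|^2 .
\end{equation}
The summand $S^{(n)}$ consists of the constant $y$. For a network $K=\sum k_{ij}E_{ij}$ in $\HH_n$, put
\[
\EE_K(y):=\sum_{i<j\leq n}\theta^jk_{ij}|y_i-y_j|^2,\qquad\Var_n(y):=\min_{z\in\CC}\sum_{k\leq n}\theta^k|y_k-z|^2 .
\]
Let $\gamma_n(K)$ be the smallest eigenvalue of $K$ on $S^{(n-1,1)}$. By \eqref{eq:edge}, it is the largest constant for which
\begin{equation}\label{eq:poincare}
\EE_K(y)\geq\gamma_n(K)\Var_n(y)\qquad\text{for all }y\in\CC^n .
\end{equation}
By Lemma \ref{lem:expand}, $\EE_\LL$ is the Dirichlet form of the one-particle chain for its reversible measure $(\theta^k)_k$. \emph{Thus $\gamma_n(\LL)$ is the spectral gap of the one-particle chain.}

The next lemma says that merging the vertices after $m$, and then eliminating the merged vertex, cannot lower the gap.

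\begin{lemma}\label{lem:merge}
Let $K=\sum k_{ij}E_{ij}$ be a network in $\HH_n$, and let $2\leq m<n$. Set $x_i:=\sum_{j>m}\theta^{j-m-1}k_{ij}$ for $i\leq m$, and
\[
K^{(m)}:=\sum_{i<j\leq m}k_{ij}E_{ij}+\Mesh(x).
\]
Then $K^{(m)}$ is a network in $\HH_m$, and $\gamma_m(K^{(m)})\geq\gamma_n(K)$.
\end{lemma}

\begin{proof}
Given $y\in\CC^m$, let $z:=\sum x_iy_i/\sum x_i$, or $z:=0$ if $x=0$. Extend $y$ to $\bar y\in\CC^n$ by the constant value $z$. The edges with $j>m$ contribute
\[
\theta^{m+1}\sum_{i\leq m}x_i|y_i-z|^2=\EE_{\Mesh(x)}(y)
\]
to $\EE_K(\bar y)$. Therefore $\EE_{K^{(m)}}(y)=\EE_K(\bar y)\geq\gamma_n(K)\Var_n(\bar y)\geq\gamma_n(K)\Var_m(y)$.
\end{proof}

\subsection{Relations in two-row modules}

\begin{lemma}\label{lem:relations}
The following hold on every two-row $\HH_m$-module, for $k\leq m-2$ and $i<j\leq m$:
\begin{enumerate}
\item $t_{k+1}t_k(1-t_{k+1})t_kt_{k+1}=\theta(1-t_k)$;
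\item $(1-t_{k+1})t_k(1-t_{k+1})=1-t_{k+1}$;
\item $g(1-t_{m-1})g^*=\theta^{m-j}E_{ij}$, where $g=b_{jm}b_{i,m-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, conjugation by powers of $b_{1m}$ reduces (1) and (2) to the case $k=1$. The two-row Specht modules of $\HH_3$ are the summands of $M_3$. There (1) follows from $t_2t_1\alpha_2=\rho\alpha_1$, and (2) follows from $\alpha_2^\top t_1\alpha_2=1$.

For $j=m$, part (3) is the definition of $E_{im}$. For $j<m$, we have $g=g't_{m-1}t_{m-2}$ with $g'=b_{j,m-1}b_{i,m-2}$. By (1), $g(1-t_{m-1})g^*=\theta\,g'(1-t_{m-2})g'^*$, and (3) follows by induction on $m$.
\end{proof}

\section{An octopus inequality for two rows}\label{sec:two}

In this section $q\geq1$ is arbitrary. We prove the deformation of \eqref{eq:classical} on two-row modules by adding one edge to the star at a time.

\begin{theorem}\label{thm:octopus}
For all $x\in\R^m_{\geq0}$, we have $\Star(x)\geq\Mesh(x)$ on every two-row $\HH_{m+1}$-module.
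\end{theorem}

\begin{proof}
We induct on $m$. If $m=1$, or if $x':=(x_1,\dots,x_{m-1})$ is zero, then $\Mesh(x)=0$ and there is nothing to prove. Otherwise we rescale so that $x'$ has sum $1$. Put $\xi:=x_m$ and $t:=t_m$, and let
\[
U:=\sum_{i<m}x_iE_{i,m+1},\qquad W:=\Star(x'),\qquad D:=\Mesh(x'),\qquad\Omega:=\sum_{i<m}x_i\,b_{i,m-1}b_{i,m-1}^* .
\]
The elements $b_{i,m-1}$, $D$ and $\Omega$ lie in $\HH_{m-1}$, so they commute with $t$. Also $D\geq0$ and $\Omega\leq1$. Let $P:=(1-t)/(1+\theta)$, the orthogonal projection onto the $(-\theta)$-eigenspace of $t$. Since
\[
E_{i,m+1}=b_{i,m-1}\,t_{m-1}(1-t)t_{m-1}\,b_{i,m-1}^*,
\]
parts (1) and (2) of Lemma \ref{lem:relations} give
\begin{equation}\label{eq:U}
tUt=\theta W,\qquad PUP=\frac{\Omega P}{1+\theta}.
\end{equation}
By induction $W\geq D$. As $t^{-2}\geq1$, it follows that $U=\theta\,t^{-1}Wt^{-1}\geq\theta Dt^{-2}\geq\theta D$. Thus $Q_0:=U-\theta D\geq0$.

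We must show that $Q:=(1+\xi)\big(\Star(x)-\Mesh(x)\big)\geq0$. By the definitions and \eqref{eq:U},
\begin{align*}
Q&=(1+\xi)\big(U+\xi(1-t)\big)-\theta D-\theta\xi W\\
&=Q_0+\xi(U-tUt)+(1+\theta)(\xi+\xi^2)P .
\end{align*}
Write operators as block matrices for the decomposition $\ker P\oplus\operatorname{im}P$, and put $\kappa:=1+(1+\theta)\xi$. Since $D$ is block diagonal, $U$ and $Q_0$ have the same off-diagonal blocks. Hence
\[
Q_0=\begin{pmatrix}A&B\\B^*&C\end{pmatrix},\qquad Q=\begin{pmatrix}A&\kappa B\\ \kappa B^*&C'\end{pmatrix},
\]
where, by \eqref{eq:U},
\[
C=\frac{\Omega}{1+\theta}-\theta D,\qquad C'=C+(1-\theta)\xi\,\Omega+(1+\theta)(\xi+\xi^2).
\]
Using first $\Omega\leq1$ and then $D\geq0$, we find
\[
C'\geq C+\big(2\xi+(1+\theta)\xi^2\big)\Omega=C+(\kappa^2-1)\frac{\Omega}{1+\theta}\geq\kappa^2C .
\]
Therefore $Q\geq GQ_0G\geq0$, where $G:=(1-P)+\kappa P$.
\end{proof}

The induction of \cite{CLR,Die} now applies to two-row shapes.

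\begin{prop}\label{prop:tworow}
Let $K$ be a network in $\HH_n$, and let $\lambda\vdash n$ have exactly two rows. Then $K\geq\gamma_n(K)$ on $S^\lambda$.
\end{prop}

\begin{proof}
We induct on $n$. If $\lambda_2=1$, the claim is the definition of $\gamma_n(K)$. If $\lambda_2\geq2$, then every constituent of the restriction of $S^\lambda$ to $\HH_{n-1}$ has exactly two rows. Theorem \ref{thm:octopus}, the induction hypothesis and Lemma \ref{lem:merge} give, in turn,
\[
K\geq K^{(n-1)}\geq\gamma_{n-1}(K^{(n-1)})\geq\gamma_n(K)\qquad\text{on }S^\lambda.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:false}
For every $q>1$, both results of this section fail without the restriction on rows. Indeed, $E_{ij}$ acts on $S^{(1^n)}$ as $(1+\theta)\theta^{2(j-i-1)}$. For $x=(1,1,0,\dots,0)$, it follows that $\Star(x)$ has order $\theta^{2m}$ on $S^{(1^{m+1})}$, while $\Mesh(x)$ has order $\theta^m$. Next, take
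\[
K=\sum_{i\leq n/2}\theta^{i-n}E_{in}+\sum_{n/2<j<n}E_{1j}.
\]
The eigenvalue of $K$ on $S^{(1^n)}$ tends to $0$ as $n\to\infty$. But $\gamma_n(K)\geq\frac12$ for large $n$, as one sees by choosing $z=y_n$ in $\Var_n(y)$ and using $|y_j-y_n|^2\leq2|y_j-y_1|^2+2|y_1-y_n|^2$. So a proof of Theorem \ref{thm:main} must use the particular form \eqref{eq:a} of the weights.
\end{remark}

\section{The Third Row Lemma}\label{sec:third}

Let $Z_m\in\HH_m$ be the sum of the $p_\mu$ over all $\mu\vdash m$ with at most two rows. These projections commute, and by the branching rule $1=Z_2\geq Z_3\geq Z_4\geq\cdots$. For $m\geq2$, put
\[
Y_m:=Z_m-Z_{m+1}.
\]
This projection commutes with $\HH_m$. In Young's seminormal basis, it selects the standard tableaux whose third row begins with $m+1$. Our goal in this section is the following.

\begin{lemma}[Third Row Lemma]\label{lem:third}
Let $q\geq3$ and $m\geq2$. For all $x\in\R^m_{\geq0}$,
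\[
Y_m\,\Mesh(x)\leq(1-\theta)(1-Z_{m+1})\,\Star(x).
\]
\end{lemma}

\subsection{An estimate in induced modules}
We first bound $\Mesh(x)$ on the last coordinate of an induced module. For $\beta\in\R$, let
\[
R(\theta,\beta):=(1-\beta)^2+\max\left\{\frac{\beta^2}{\theta^2},\ \frac{(1-\theta+\beta\theta)^2}{1+\theta}\right\}.
\]

\begin{prop}\label{prop:induced}
Let $q\geq1$ and $m\geq2$, and let $V$ be a two-row $\HH_m$-module. For all $v\in\ind(V)$, $x\in\R^m_{\geq0}$ and $\beta\in\R$,
\[
\langle\Mesh(x)\,v(m+1),v(m+1)\rangle\leq\theta(1+\theta)\,R(\theta,\beta)\,\langle\Star(x)\,v,v\rangle .
\]
\end{prop}

\begin{proof}
By continuity and homogeneity, we may assume that the $x_i$ are positive with sum $1$. Let $P$ be the orthogonal projection $(1-t_{m-1})/(1+\theta)$ of $V$.

\smallskip\noindent\emph{Step 1: the star.}
For $i\leq m$, put $u_i:=b_{im}^*v$ and $\Delta_i:=u_i(m+1)-\rho\,u_i(m)$. Since $\langle E_{i,m+1}v,v\rangle=\langle(1-t_m)u_i,u_i\rangle$, equation \eqref{eq:action} gives
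\begin{equation}\label{eq:star}
\langle\Star(x)\,v,v\rangle=\sum_{i\leq m}x_i\Big(\|\Delta_i\|^2+(1+\theta)\sum_{k<m}\|Pu_i(k)\|^2\Big).
\end{equation}

\smallskip\noindent\emph{Step 2: the mesh.}
For $i<j\leq m$, put $z_{ij}:=P\,b_{i,m-1}^*b_{jm}^*\,v(m+1)$. By Lemma \ref{lem:relations}(3),
\begin{equation}\label{eq:mesh}
\langle\Mesh(x)\,v(m+1),v(m+1)\rangle=\theta(1+\theta)\sum_{i<j\leq m}x_ix_j\|z_{ij}\|^2 .
\end{equation}

\smallskip\noindent\emph{Step 3: two formulas for $z_{ij}$.}
Fix $i<j\leq m$, and put
\[
w:=b_{i,m-1}^*u_j,\qquad w':=b_{j-1,m-1}^*u_i .
\]
Then $z_{ij}=Pw(m+1)$. By \eqref{eq:shift} we have $b_{im}b_{j-1,m-1}=b_{jm}b_{im}$, and so $w'=t_{m-1}w$. Define four vectors in $V$:
\begin{align*}
\delta&:=P\big(w(m+1)-\rho\,w(m)\big),&\sigma&:=Pw(m-1),\\
\delta'&:=P\big(w'(m+1)-\rho\,w'(m)\big),&\sigma'&:=Pw'(m-1).
\end{align*}
By \eqref{eq:action}, elements of $\HH_{m-1}$ act on coordinates $m$ and $m+1$ through their action on $V$. Thus $\delta=Pb_{i,m-1}^*\Delta_j$ and $\delta'=Pb_{j-1,m-1}^*\Delta_i$. Repeated use of the third case of \eqref{eq:action} gives $w(m-1)=\rho^{m-1-i}u_j(i)$ and $w'(m-1)=\rho^{m-j}u_i(j-1)$. Hence
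\begin{equation}\label{eq:four}
\|\delta\|\leq\|\Delta_j\|,\qquad\|\delta'\|\leq\|\Delta_i\|,\qquad\|\sigma\|\leq\|Pu_j(i)\|,\qquad\|\sigma'\|\leq\|Pu_i(j-1)\| .
\end{equation}
Now apply \eqref{eq:action} to $w'=t_{m-1}w$, and use $Pt_{m-1}=-\theta P$. This yields
\[
\delta'=-\theta(z_{ij}+\sigma),\qquad\sigma'=(1-\theta)\sigma+z_{ij}-\delta .
\]
Solve each equation for $z_{ij}$, and combine the results with weights $\beta$ and $1-\beta$:
\begin{equation}\label{eq:z}
z_{ij}=-\frac\beta\theta\,\delta'+(1-\beta)\,\delta+(1-\beta)\,\sigma'-(1-\theta+\beta\theta)\,\sigma .
\end{equation}

\smallskip\noindent\emph{Step 4: dividing the star among the pairs.}
For $i<j\leq m$, let
\[
B_{ij}:=x_ix_j\left(\frac{\|\Delta_i\|^2}{1-x_i}+\frac{\|\Delta_j\|^2}{1-x_j}\right)+(1+\theta)\Big(x_i\|Pu_i(j-1)\|^2+x_j\|Pu_j(i)\|^2\Big).
\]
Fix $l\leq m$ and consider the $m-1$ pairs that contain $l$. Their coefficients of $\|\Delta_l\|^2$ add up to $x_l$. The pairs $(i,l)$ use the coordinates $1,\dots,l-1$ of $u_l$, and the pairs $(l,j)$ use the coordinates $l,\dots,m-1$, each exactly once. So by \eqref{eq:star},
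\begin{equation}\label{eq:budget}
\sum_{i<j\leq m}B_{ij}=\langle\Star(x)\,v,v\rangle .
\end{equation}
The Cauchy--Schwarz inequality applied to \eqref{eq:z}, together with \eqref{eq:four}, gives
\[
x_ix_j\|z_{ij}\|^2\leq\left[(1-\beta)^2\Big(1-x_j+\frac{x_j}{1+\theta}\Big)+(1-x_i)\frac{\beta^2}{\theta^2}+x_i\frac{(1-\theta+\beta\theta)^2}{1+\theta}\right]B_{ij}.
\]
The bracket is at most $R(\theta,\beta)$. Summing over $i<j$ and using \eqref{eq:mesh} and \eqref{eq:budget} completes the proof.
\end{proof}

\subsection{Use of the hypothesis $q\geq3$}

\begin{lemma}\label{lem:numeric}
If $0<\theta\leq\frac13$, then $(1+\theta+\theta^2)\,\theta(1+\theta)\,R(\theta,\tfrac58\theta)\leq1-\theta$.
\end{lemma}

\begin{proof}
Put $\phi:=1-\frac58\theta$ and $\psi:=1-\theta+\frac58\theta^2$. Then
\[
\theta(1+\theta)\,R(\theta,\tfrac58\theta)=(1+\theta)\,\theta\phi^2+\max\big\{\tfrac{25}{64}\theta(1+\theta),\ \theta\psi^2\big\}.
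\]
The derivatives of $\theta\phi^2$ and $\theta\psi^2$ are $\phi\cdot(1-\frac{15}8\theta)$ and $\psi\cdot(1-3\theta+\frac{25}8\theta^2)$. Both are positive on $(0,\frac13]$. So the left side of the claim increases with $\theta$, and it suffices to check $\theta=\frac13$. There
\[
R\big(\tfrac13,\tfrac5{24}\big)=\Big(\frac{19}{24}\Big)^2+\frac34\Big(\frac{53}{72}\Big)^2=\frac{7141}{6912}<\frac{27}{26},
\]
and $\frac{13}9\cdot\frac49\cdot\frac{27}{26}=\frac23$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:third}]
We check the inequality on each $S^\lambda$ with $\lambda\vdash m+1$. The right side is positive semidefinite, so we may assume that $Y_m\neq0$ on $S^\lambda$. Then $\lambda=(\mu_1,\mu_2,1)$ for some $\mu=(\mu_1,\mu_2)\vdash m$ with $\mu_2\geq1$. On $S^\lambda$ we have $Z_{m+1}=0$ and $Y_m=p_\mu$.

Realize $S^\lambda$ inside $\ind(S^\mu)$, and let $v\in S^\lambda$. Lemma \ref{lem:weight}, followed by Proposition \ref{prop:induced} and Lemma \ref{lem:numeric}, gives
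\[
\langle Y_m\Mesh(x)\,v,v\rangle\leq(1+\theta+\theta^2)\,\langle\Mesh(x)\,v(m+1),v(m+1)\rangle\leq(1-\theta)\,\langle\Star(x)\,v,v\rangle .\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem: the spectral gap}\label{sec:main}

We now combine Sections \ref{sec:edges}--\ref{sec:third} to prove Theorem \ref{thm:main}. We then prove Theorem \ref{thm:allq} and discuss special cases.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Let $\gamma:=\gamma_n(\LL)$. We saw in Section \ref{sec:one} that the numbers (2) and (3) both equal $\gamma$. It remains to show that $\LL\geq\gamma$ on $S^\lambda$ for every $\lambda\neq(n)$. If $\lambda$ has two rows, this follows from Lemma \ref{lem:expand} and Proposition \ref{prop:tworow}. So let $\lambda$ have at least three rows. All identities and inequalities below are on $S^\lambda$.

Since $Z_2=1$ and $Z_n=0$,
\begin{equation}\label{eq:partition}
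\sum_{m=2}^{n-1}Y_m=1,\qquad\text{and more generally}\qquad\sum_{m=j}^{n-1}Y_m=Z_j\quad(2\leq j\leq n).
\end{equation}
Write $\LL=\sum_{j=2}^nA_j$, where $A_j:=\sum_{i<j}a_{ij}E_{ij}\in\HH_j$. For $m\leq n$, define $x^{(m)}\in\R_{\geq0}^m$ by
\[
x^{(m)}_i:=\sum_{j>m}c_{ij}.
\]
Then \eqref{eq:a} reads $a_{ij}=x_i^{(j-1)}-\theta x_i^{(j)}$. For $i\leq m<n$, this has two consequences:
\begin{equation}\label{eq:tails}
\sum_{j>m}\theta^{j-m-1}a_{ij}=x_i^{(m)},\qquad a_{i,m+1}\geq(1-\theta)\,x_i^{(m)}.
\end{equation}

Fix $2\leq m<n$. By the first part of \eqref{eq:tails}, the network of Lemma \ref{lem:merge} is
\[
\LL^{(m)}=A_2+\dots+A_m+\Mesh(x^{(m)}),
\]
and $\gamma_m(\LL^{(m)})\geq\gamma$. The image of $Y_m$ is an $\HH_m$-module. Each of its constituents has at most two rows and acquires a third row when one box is added, so it has exactly two rows. Proposition \ref{prop:tworow} therefore gives
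\begin{equation}\label{eq:before}
Y_m\LL^{(m)}\geq\gamma\,Y_m .
\end{equation}
By the second part of \eqref{eq:tails}, $A_{m+1}\geq(1-\theta)\Star(x^{(m)})$. Since $Z_{m+1}$ is central in $\HH_{m+1}$, the Third Row Lemma gives
\begin{equation}\label{eq:after}
(1-Z_{m+1})A_{m+1}\geq Y_m\Mesh(x^{(m)}).
\end{equation}

Combining \eqref{eq:partition}, \eqref{eq:after} and \eqref{eq:before}, we obtain
\begin{align*}
\LL&=\sum_{j=2}^{n-1}Z_jA_j+\sum_{m=2}^{n-1}(1-Z_{m+1})A_{m+1}\\
&\geq\sum_{m=2}^{n-1}Y_m(A_2+\dots+A_m)+\sum_{m=2}^{n-1}Y_m\Mesh(x^{(m)})\\
&=\sum_{m=2}^{n-1}Y_m\LL^{(m)}\ \geq\ \gamma\sum_{m=2}^{n-1}Y_m=\gamma .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:allq}}

\begin{proof}
Two-row shapes are covered by Proposition \ref{prop:tworow}. Let $\lambda=(n-k,1^k)$ with $k\geq2$. Then $S^\lambda\cong\bigwedge^kS^{(n-1,1)}$, with $\tT_w$ acting as $\bigwedge^k\tT_w$; see \cite[\S9]{CIK}.

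We first find the eigenvalues of $\tT_{(i,j)}$ on $M_n$. Let $d:=j-i+1$. If $d=2$, one eigenvalue is $-\theta$ and the others are $1$. If $d\geq3$, then Lemma \ref{lem:expand} and \eqref{eq:edge} show the following.
\begin{itemize}
\item The $y$ that are constant on $\{i,\dots,j\}$ form a space of dimension $n-d+1$, with eigenvalue $1$.
\item The $y$ that are supported on $\{i+1,\dots,j-1\}$ and satisfy $\sum_l\theta^ly_l=0$ form a space of dimension $d-3$, with eigenvalue $\theta$.
\end{itemize}
The trace of $E_{il}$ on $M_n$ is $1+\theta^{l-i}$, so $1-\tT_{(i,j)}$ has trace $2+(d-3)(1-\theta)$. Also $\det\tT_{(i,j)}=(-\theta)^{2d-3}$. Hence the two remaining eigenvalues are $\pm\theta^{d/2}$.

In all cases there is exactly one negative eigenvalue $-\eta$, and the others lie in $[\eta,1]$. It follows that the product of any $k$ eigenvalues is at most their average. Indeed, if all of them are positive, the product is at most the smallest one. Otherwise the product is negative and the average is not.

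Write $\partial X$ for the extension of an operator $X$ to $\bigwedge^k$ as a derivation. We have shown that $1-\bigwedge^k\tT_{(i,j)}\geq\frac1k\,\partial(1-\tT_{(i,j)})$. Summing with the weights $c_{ij}$ gives $\LL\geq\frac1k\,\partial(\LL|_{S^{(n-1,1)}})$ on $S^\lambda$. Each eigenvalue of the right side is an average of $k$ eigenvalues of $\LL$ on $S^{(n-1,1)}$, and so is at least $\gamma_n(\LL)$.
\end{proof}

\subsection{Special cases of Theorem \ref{thm:main}}
The theorem applies to every module that contains $S^{(n)}$ exactly once and $S^{(n-1,1)}$ at least once. We give two examples.

\medskip\noindent\textbf{Flags over a finite field.}
For a prime power $q$, the algebra $\HH_n$ acts on functions on complete flags of $\FF_q^n$. The element $\tT_{(i,j)}$ averages over the flags in relative position $(i,j)$. Every $S^\lambda$ occurs in this module, and $S^{(n)}$ occurs once; see \cite[\S4.2]{AFBCCL}.

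\begin{proof}[Proof of Corollary \ref{cor:flags}]
By Theorem \ref{thm:main}, the walk on flags has gap $\gamma_n(\LL)$. Let $X:=\min\{k:F_k\not\subseteq H\}$. The generator $t_l$ replaces $F_l$ by one of the $q$ other subspaces strictly between $F_{l-1}$ and $F_{l+1}$, chosen uniformly. If $X=l+1$, then $X$ becomes $l$. If $X=l$, then $X$ becomes $l+1$ with probability $\theta$, and otherwise stays. In all other cases $X$ is unchanged. This is the action of $t_l$ on $M_n$ in the coordinates $y$ of \eqref{eq:edge}. Hence $X$ evolves as the one-particle chain.
\end{proof}

\medskip\noindent\textbf{Particle systems.}
Consider the rearrangements of a word of length $n$ with at least two distinct letters, which we regard as species of particles. Let $t_i$ swap the letters in positions $i$ and $i+1$ with probability $1$ if they increase, and with probability $\theta$ if they decrease. Then $\LL$ is the Laplacian of a multi-species asymmetric exclusion process with long-range moves. By Young's rule, this module contains $S^{(n)}$ once and $S^{(n-1,1)}$ at least once. It is two-row when there are two species. Theorems \ref{thm:main} and \ref{thm:allq} thus give the following.

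\begin{cor}
For $q\geq3$, the spectral gap of this process equals that of the one-particle chain, for any number of species and any number of particles of each species. With two species, the same holds for all $q\geq1$.
\end{cor}

\begin{remark}
The case left open is $1<q<3$ with $\lambda\supseteq(2,2,1)$. It includes flags over $\FF_2$. For $n\leq4$ there is no such $\lambda$, so the conclusion of Theorem \ref{thm:main} then holds for all $q\geq1$.
\end{remark}

\end{document}
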